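\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\textnormal{ED}}
\newcommand{\LCS}{\textnormal{LCS}}
\newcommand{\Dec}{\textnormal{Dec}}
\newcommand{\poly}{\textnormal{poly}}

\title{A Short Proof of Near-Linear Time\\ $(1+\eps)$-Approximation of Edit Distance via Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Rubinstein, and Shahrasbi [STOC '19] constructed a string $I$ of length $n$ over an alphabet of size $O_\eps(1)$ with the following property: once $I$ is attached to an arbitrary string, the edit distance from the result to any other string can be $(1+\eps)$-approximated in $O_\eps(n\,\poly(\log n))$ time. Their proof uses efficiently list-decodable insertion-deletion codes, which are in turn built from synchronization strings and list-recoverable algebraic-geometry codes.

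We give a short proof from first principles. We write the number of each block of $I$ with $O(1/\eps)$ digits and encode each digit separately, using a code so small that it can be found by greedy search and decoded by table lookup. The approximation ratio follows by cutting an optimal alignment into pieces with equally many steps. The construction and the algorithm are deterministic and take $O_\eps(n\log^2 n)$ time, and the alphabet is smaller than in the original theorem. A short additional argument makes the alphabet size polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}

The edit distance $\ED(X,Y)$ is the least number of insertions and deletions that turn a string $X$ into a string $Y$. Dynamic programming computes it in quadratic time, and a polynomially faster algorithm would refute the Strong Exponential Time Hypothesis~\cite{BI15}. In coding theory, however, one of the two strings is a codeword, and the designer of the code may add to it whatever helps the computation. This paper gives an elementary explanation of why a constant number of added bits per symbol is enough for near-linear time approximation.

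\subsection{Insertion-Deletion Codes and Indexing}

Schulman and Zuckerman~\cite{SZ99} constructed efficient insertion-deletion codes of constant rate and distance. Haeupler and Shahrasbi~\cite{HS17} approached the Singleton bound by attaching a synchronization string to each codeword of an ordinary code, and Haeupler, Shahrasbi, and Sudan~\cite{HSS18} extended this method to list decoding. The decoders of~\cite{HS17,HSS18} compute longest common subsequences, which takes them quadratic time.

Haeupler, Rubinstein, and Shahrasbi~\cite{HRS19} removed this bottleneck with their indexing theorem. Their index is a sequence of blocks of length $\Theta_\eps(\log n)$, the $i$th of which encodes the number $i$. Their algorithm list-decodes each block of the other string to learn where it may belong, and then finds the best alignment that uses only these places and their neighborhoods. The code is the one from~\cite{HSS18}. It combines synchronization strings with a list-recoverable code of Hemenway, Ron-Zewi, and Wootters~\cite{HRW17}, which adapts the algebraic-geometry subcodes of Guruswami and Xing~\cite{GX13}. The survey~\cite[Section 3.6.1]{HS21} sketches the same construction, and we know of no other proof.

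\subsection{Other Approaches to Fast Edit Distance}

\subsubsection*{Pseudorandom strings}
Kuszmaul~\cite{Kus19} gave a randomized near-linear time algorithm for the case where one string is pseudorandom and the other is arbitrary. Its approximation ratio is a constant, which is not shown to approach~$1$.

\subsubsection*{Arbitrary strings}
Constant-factor approximations in strongly subquadratic time were obtained by Boroujeni et al.~\cite{BEGHS18} with a quantum algorithm and by Chakraborty et al.~\cite{CDGKS18} with a classical one. Mao and Rubinstein~\cite{MR26} achieved ratio $1+\eps$ while saving more than any polylogarithmic factor over quadratic time. A recent preprint of OpenAI~\cite{OAI26} announces a randomized $(1+\eps)$-approximation in $n^{1+o(1)}$ time. These statements do not imply the indexing theorem, in which the algorithm is deterministic and the overhead is polylogarithmic.

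\section{Our Results}

We first recall the two notions from~\cite{HRS19} that the theorem uses.

\begin{definition}[Indexing]
For $S\in\Sigma^n$ and $I\in\Gamma^n$, we write $S\times I$ for the string $(S_1,I_1)\cdots(S_n,I_n)$ over $\Sigma\times\Gamma$. Products of more than two strings are defined in the same way.
\end{definition}

\begin{definition}[Indexing Scheme]
An \emph{$\eps$-indexing scheme} of length $n$ consists of a string $I\in\Gamma^n$ and an algorithm. For every alphabet $\Sigma$, every $S\in\Sigma^n$, and every $Y\in(\Sigma\times\Gamma)^n$, the algorithm, given $S\times I$ and $Y$, must list at most $(1+\eps)\ED(S\times I,Y)$ insertions and deletions that transform $S\times I$ into $Y$.
\end{definition}

Our main contribution is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and every $n$, there is an $\eps$-indexing scheme of length $n$ with $|\Gamma|=\exp\left(O\left(\eps^{-1}\log(2/\eps)\right)\right)$. The algorithm and the construction of $I$ are deterministic, and both take $O_\eps(n\log^2 n)$ time.
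\end{theorem}

This contains the main theorem of~\cite{HRS19} (Theorem 2.3 there), in which the time bounds are $O_\eps(n\,\poly(\log n))$ and the alphabet size is $\exp(\eps^{-3}\log(1/\eps))$, with constants in the exponent suppressed.

We keep the outline of the algorithm of~\cite{HRS19}: number the blocks, list-decode, and compute a non-crossing matching in a sparse graph. We replace both of the substantial parts of the proof.

\begin{enumerate}
\item \textbf{The code.} Brute force seems too slow for a code that numbers all the blocks. Comparing every block with every codeword takes quadratic time, and since the rate must be $O(\eps)$, a table of all received words has $n^{\Omega(1/\eps)}$ entries. But a code with only $n^{\Theta(\eps)}$ codewords can be both found and tabulated in near-linear time. Such a code can encode one digit of a block number, and there are only $O(1/\eps)$ digits. We put the digits on parallel tracks, look up each track in the table, and try all combinations of the answers.

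\item \textbf{The analysis.} The proof in~\cite{HRS19} passes through window-limited matchings, a notion inspired by~\cite{BEGHS18}, and uses two charging arguments and neighborhoods of $1/\eps$ blocks. We instead cut the optimal alignment into pieces with equally many steps. Every piece is then short in both strings. One application of the pigeonhole principle suffices, with neighborhoods of one block.
\end{enumerate}

\subsection{Applications}

The insertion-deletion codes of~\cite[Section 7]{HRS19}, including the near-linear time codes that approach the Singleton bound, use the indexing scheme as a black box. They apply it to strings $Y$ whose length may differ from $n$. Our proof allows every length, so our scheme can be used in these codes, with their synchronization strings and outer codes left as they are.

\subsection{A Further Result, Origins of the Tools, and Organization}

One more standard step reduces the alphabet size from exponential to polynomial in $1/\eps$.

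\begin{theorem}\label{thm:small}
Theorem~\ref{thm:main} also holds with $|\Gamma|=O(\eps^{-5})$.
\end{theorem}

The individual tools that we use are classical. Short greedy codes for insertions and deletions appear in~\cite{SZ99}, and tabulation over blocks of logarithmic length is familiar from Masek and Paterson~\cite{MP80}. The exponential potential function in Lemma~\ref{lem:code} follows Guruswami, H\aa stad, Sudan, and Zuckerman~\cite{GHSZ02}, and the union bound there is of the kind used by Chv\'atal and Sankoff~\cite{CS75}. Putting codewords on parallel tracks is known as interleaving, and taking the product of the lists is the naive decoder for it; see Gopalan, Guruswami, and Raghavendra~\cite{GGR11}. Theorem~\ref{thm:small} uses concatenation with a Reed--Solomon code, in the spirit of~\cite{GW17,GL16}.

Section~\ref{sec:prelim} proves two preliminary lemmas, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. These sections rely on no cited result. Section~\ref{sec:small} proves Theorem~\ref{thm:small} and is not needed for the main theorem.

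\section{Preliminaries and Notation}\label{sec:prelim}

Running times refer to a RAM with words of logarithmic length, and asymptotic bounds assume $n\ge2$. Symbols of $\Sigma$ are only tested for equality, at unit cost. We write $\LCS(x,y)$ for the length of a longest common subsequence of $x$ and $y$. For strings of length $N$, the textbook dynamic program computes it in $O(N^2)$ time.

\subsection{A Small Code and Its Decoding Table}

\begin{lemma}\label{lem:code}
Let $t\ge 8$ and $d\ge1$ be integers, let $N=td$ and $m=t^d$, and let $Q$ be an alphabet of size $t^5$. In $O_t(m^{10t+1}N^2)$ time one can deterministically compute words $c_0,\dots,c_{m-1}\in Q^N$ and the table of all lists
\[
L(y)=\{a:\LCS(c_a,y)\ge d\},\qquad y\in Q^N,
\]
such that every list has at most $5t$ elements.
\end{lemma}

\begin{proof}
Fix $y\in Q^N$ and let $c\in Q^N$ be uniformly random. A union bound over the choices of $d$ positions in each word gives
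\begin{equation}\label{eq:union}
\Pr[\LCS(c,y)\ge d]\le\binom Nd^2|Q|^{-d}\le (et)^{2d}\,t^{-5d}\le m^{-2},
\end{equation}
where the last step uses $e^2<t$.

Choose the words one at a time, maintaining the lists of the words chosen so far and the potential
\[
\Phi=\sum_{y\in Q^N}m^{|L(y)|}.
\]
In each round, try every word of $Q^N$ and take one that makes $\Phi$ smallest; repetitions are allowed. Initially $\Phi=|Q|^N=m^{5t}$. By~\eqref{eq:union}, a random next word multiplies any given term by $m$ with probability at most $m^{-2}$, and otherwise leaves it unchanged. Hence the best next word multiplies $\Phi$ by at most $1+1/m$. After $m$ rounds, every $y$ satisfies
\[
m^{|L(y)|}\le\Phi\le e\cdot m^{5t}<m^{5t+1},
\]
so $|L(y)|\le5t$. Each of the $m$ rounds spends $O_t(N^2)$ time on each of the $m^{10t}$ pairs $(c,y)$.
\end{proof}

\subsection{Alignments and Non-crossing Matchings}

An \emph{alignment} of $X$ and $Y$ is a sequence of \emph{steps} that reads both strings completely, from left to right. A step either deletes the next symbol of $X$, inserts the next symbol of $Y$, or matches the next symbols of $X$ and $Y$, which must be equal. The \emph{cost} of an alignment is its number of insertions and deletions, and $\ED(X,Y)$ is the least possible cost.

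The matched pairs of positions $(u_1,v_1),\dots,(u_k,v_k)$ form a \emph{non-crossing matching}, meaning that $u_1<\dots<u_k$ and $v_1<\dots<v_k$. Conversely, any non-crossing matching of $k$ pairs of equal symbols yields, in linear time, an alignment of cost $|X|+|Y|-2k$. The next lemma is due to Hunt and Szymanski~\cite{HuS77}; see also Fredman~\cite{Fre75}. We include the usual proof.

\begin{lemma}\label{lem:matching}
Given a list of $r\ge2$ edges $(u,v)$, possibly with repetitions, one can find a largest non-crossing matching among them in $O(r\log r)$ time.
\end{lemma}

\begin{proof}
Sort the edges by increasing $u$, breaking ties by decreasing $v$. Non-crossing matchings then correspond to subsequences in which $v$ strictly increases. Scan the edges, storing for each $k$ the smallest last value of such a subsequence of length $k$. The stored values increase with $k$. A new value $v$ replaces the first stored value that is at least $v$, or is appended if there is none, which takes one binary search. To recover the matching, give each edge a pointer to the edge stored just before it when it is placed.
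\end{proof}

\section{Near-Linear Edit Distance via Digit-by-Digit Indexing}\label{sec:main}

We begin with the index. Given $\eps$ and $n$, put
\[
t=\lceil 8/\eps\rceil+4,\qquad K=10t+1,
\]
and let $d$ be the least positive integer with $t^{dK}\ge n$. Take $N=td$, $m=t^d$, the alphabet $Q$, the words $c_a$, and the table $L$ from Lemma~\ref{lem:code}. By the choice of $d$,
\begin{equation}\label{eq:sizes}
n\le m^K\le t^Kn\qquad\text{and}\qquad N=O_\eps(\log n).
\end{equation}
For an integer $0\le i<m^K$ with base-$m$ digits $i_1,\dots,i_K$, define
\[
C(i)=c_{i_1}\times c_{i_2}\times\dots\times c_{i_K}.
\]
This is a word of length $N$ over $\Gamma=Q^K$. The index $I$ consists of the first $n$ symbols of $C(0)\,C(1)\,C(2)\cdots$.

Let $X=S\times I$, and let $Y$ be a string of any length over $\Sigma\times\Gamma$. Cut them into blocks $X(0),X(1),\dots$ and $Y(0),Y(1),\dots$ of length $N$. The last block of each may be shorter, and blocks whose numbers are out of range are taken to be empty.

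We decode a block $y$ of $Y$ as follows. Discard its $\Sigma$-components, write what remains as $y_1\times\dots\times y_K$, and pad each track $y_h$ to length $N$ with arbitrary symbols of $Q$. Let $\Dec(y)$ be the set of integers whose digit sequences lie in the Cartesian product of $L(y_1),\dots,L(y_K)$. This set has at most $(5t)^K=O_\eps(1)$ elements and is read off the table in $O_\eps(N)$ time. A common subsequence of $X(i)$ and $y$ projects, for every $h$, to a common subsequence of $c_{i_h}$ and $y_h$ of the same length. Therefore
\begin{equation}\label{eq:dec}
\LCS(X(i),y)\ge d\quad\Longrightarrow\quad i\in\Dec(y).
\end{equation}

Algorithm~\ref{alg:main} finds the best alignment whose matches all lie next to the pairs of blocks that the decoder proposes.

\begin{algorithm}[ht]
\caption{Approximating $\ED(X,Y)$, given a block length $N$ and a decoder $\Dec$}\label{alg:main}
\begin{algorithmic}[1]
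\State $P\gets\{(0,0)\}$
\For{each nonempty block $Y(j)$ and each $i\in\Dec(Y(j))$}
\State add $(i,j)$ to $P$
\EndFor
\State $G\gets$ the bipartite graph on the positions of $X$ and of $Y$, with no edges
\For{each $(i,j)\in P$}
\State join each symbol of $X(i-1)X(i)X(i+1)$ to each equal symbol of $Y(j-1)Y(j)Y(j+1)$
\EndFor
\State \Return the insertions and deletions given by a largest non-crossing matching of $G$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}\label{thm:time}
Suppose that $N=O_\eps(\log n)$ and that each call to $\Dec$ takes $O_\eps(N)$ time and returns $O_\eps(1)$ numbers. Then Algorithm~\ref{alg:main} takes $O_\eps(s\log^2 s)$ time, where $s=|X|+|Y|$.
\end{theorem}

\begin{proof}
The string $Y$ has at most $s/N+1$ blocks, so $|P|=O_\eps(s/N+1)$. Each pair in $P$ requires at most $9N^2$ comparisons of symbols. Thus the edges of $G$ are listed in $O_\eps(sN+N^2)=O_\eps(s\log s)$ time, which also bounds their number. Now apply Lemma~\ref{lem:matching}.
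\end{proof}

\begin{theorem}\label{thm:ratio}
Suppose that $N>4d$ and that $\Dec$ satisfies~\eqref{eq:dec}. Then Algorithm~\ref{alg:main} transforms $X$ into $Y$ with at most $\frac{N+4d}{N-4d}\cdot\ED(X,Y)$ insertions and deletions.
\end{theorem}

\begin{proof}
Edges of $G$ join equal symbols, so the algorithm returns a cheapest alignment among those whose matches lie in $G$. It suffices to exhibit one such alignment within the stated cost.

Take an optimal alignment of $X$ and $Y$. Cut it into an initial piece of fewer than $N$ steps, followed by \emph{full} pieces of exactly $N$ steps each. The initial piece stays inside $X(0)$ and $Y(0)$, so its matches lie in $G$, and we keep it. A full piece reads at most $N$ consecutive symbols of each string, so it meets at most two blocks of each, and these are adjacent. Let $\mu$ be its number of matches.

\begin{itemize}
\item If $\mu\ge4d$, then at least $d$ of these matches join the same two blocks $X(i)$ and $Y(j)$. By~\eqref{eq:dec}, $(i,j)\in P$. The whole piece stays inside $X(i-1)X(i)X(i+1)$ and $Y(j-1)Y(j)Y(j+1)$, so all its matches lie in $G$. We keep the piece.
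\item If $\mu<4d$, we replace each match of the piece by a deletion and an insertion. Its cost changes from $N-\mu$ to $N+\mu$, which is a factor of at most $\frac{N+4d}{N-4d}$.
\end{itemize}
All remaining matches lie in $G$, and summing the costs of the pieces gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The alphabet has size $|\Gamma|=t^{5K}=\exp\left(O\left(\eps^{-1}\log(2/\eps)\right)\right)$. Since $K=10t+1$, Lemma~\ref{lem:code} and~\eqref{eq:sizes} show that the words $c_a$ and the table $L$ are computed in $O_\eps(m^KN^2)=O_\eps(n\log^2n)$ time. Writing out $I$ takes $O_\eps(n)$ further time.

Given $X=S\times I$ and $Y$ of length $n$, the algorithm of the scheme computes the same table and runs Algorithm~\ref{alg:main}. By Theorem~\ref{thm:time}, the total time is $O_\eps(n\log^2n)$. By Theorem~\ref{thm:ratio}, the approximation ratio is at most
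\[
\frac{N+4d}{N-4d}=\frac{t+4}{t-4}=1+\frac{8}{t-4}\le1+\eps.\qedhere
\]
\end{proof}

\section{Indexing Scheme with a Polynomial-Size Alphabet}\label{sec:small}

The alphabet in Section~\ref{sec:main} is exponential in $1/\eps$ because $K$ small codewords share the same positions. We can instead write small codewords one after another. Some of them may then be lost entirely, so we first add redundancy to the digits. Algorithm~\ref{alg:main} and its analysis are unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $t$ be the least power of two with $t\ge 24/\eps+12$, let $K=10t+1$ and $R=Kt$, and let $d$ be the least integer with $d\ge3$ and $t^{dK}\ge n$. Apply Lemma~\ref{lem:code}, with $N=td$ and $m=t^d$. Now $n\le m^K\le t^{3K}n$ and $N=O_\eps(\log n)$, so this takes $O_\eps(n\log^2n)$ time. Identify $\{0,\dots,m-1\}$ with the field $\mathbb F_m$, whose arithmetic can be tabulated by brute force in $O(m^3)=O_\eps(n)$ time. Since $m\ge t^3\ge R$, we can fix distinct $\alpha_1,\dots,\alpha_R\in\mathbb F_m$.

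For $0\le i<m^K$, let $f_i$ be the polynomial of degree less than $K$ whose coefficients are the base-$m$ digits of $i$, and let $C'(i)$ be the concatenation
\[
C'(i)=c_{f_i(\alpha_1)}\,c_{f_i(\alpha_2)}\cdots c_{f_i(\alpha_R)}.
\]
Let $I$ consist of the first $n$ symbols of $C'(0)\,C'(1)\cdots$. It is written out in $O_\eps(n)$ time, and its alphabet $Q$ has size $t^5=O(\eps^{-5})$. Blocks now have length $N'=RN$, and we divide them into sub-blocks of length $N$.

To decode a block $y$, discard its $\Sigma$-components, pad it to length $N'$, and let $U$ be the union of the lists $L(\cdot)$ of its $R$ sub-blocks. Then $|U|\le5tR$. Let $\Dec'(y)$ be the set of all $i$ such that $f_i(\alpha_h)\in U$ for at least $K$ values of $h$. We find these by interpolating through every choice of $K$ evaluation points and $K$ values from $U$. There are at most $(5tR^2)^K=O_\eps(1)$ choices, so $\Dec'$ returns $O_\eps(1)$ numbers in $O_\eps(N')$ time.

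We claim that $\Dec'$ satisfies~\eqref{eq:dec} with $d'=3Rd$ in place of $d$. Consider a non-crossing matching of $3Rd$ pairs of equal symbols between $X(i)$ and $y$, and group its edges by the pair of sub-blocks that they join. From left to right, the sum of the two sub-block numbers increases whenever the group changes, so there are fewer than $2R$ groups. The groups with fewer than $d$ edges therefore hold fewer than $2Rd$ edges in total. The other groups hold more than $Rd=KN$ edges, so they involve at least $K$ sub-blocks of $X(i)$. If the $h$th sub-block is among these, then $c_{f_i(\alpha_h)}$ has a common subsequence of length $d$ with the index part of some sub-block of $y$, and so $f_i(\alpha_h)\in U$. Hence $i\in\Dec'(y)$.

Run Algorithm~\ref{alg:main} with $N'$ and $\Dec'$. By Theorems~\ref{thm:time} and~\ref{thm:ratio}, it takes $O_\eps(n\log^2n)$ time and has approximation ratio at most
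\[
\frac{N'+4d'}{N'-4d'}=\frac{t+12}{t-12}\le1+\eps.\qedhere
\]
\end{proof}

\end{document}
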